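# A magnetic field increases the localization length of the strongly disordered Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Anderson model on $\mathbb Z^d$, $d\ge2$, in a uniform magnetic field with flux $\varphi$ per plaquette. It has long been predicted that at large disorder the field slows down the typical exponential decay of the Green function. This is the usual explanation of negative magnetoresistance in hopping conduction.

We prove the prediction near the band centre, along the diagonal perpendicular to the field, for every $\varphi\notin\pi\mathbb Z$ and for a class of potentials that includes the Gaussian and Cauchy laws. The proof passes through the directed path model of Nguyen, Spivak and Shklovskii. For that model we establish a reverse diamagnetic inequality, valid for every magnetic field. We then show that a uniform field raises the free energy by at least $c|\sin\varphi|^{2-\varepsilon}$, so that the response is not analytic at zero field. The paper ends its introduction with a list of open problems.

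## 1 Introduction

The model is defined in Section 1.1 and the two exponents of interest in Section 1.2. Earlier work is reviewed in Section 1.3. The theorems are stated in Section 1.4 and discussed in Section 1.5.

### 1.1 Anderson model in a magnetic field

Let $(V_x)_{x\in\mathbb Z^d}$, $d\ge2$, be i.i.d. with a density $\rho$ such that

$$\rho\text{ is even},\qquad s\mapsto\rho(\sqrt s)\text{ is convex on }[0,\infty),\qquad \sup_v\,(1+v^2)\rho(v)<\infty. \tag{1.1}$$

Examples are the Gaussian, Cauchy, Laplace and triangular laws. On $\ell^2(\mathbb Z^d)$ consider

$$(H\psi)(x)=t\sum_{y\sim x}e^{i\theta(x,y)}\psi(y)+V_x\psi(x),$$

where $t>0$ and $\theta(y,x)=-\theta(x,y)\in\mathbb R$. Large disorder means small $t$. The uniform field with flux $\varphi$ is given by

$$\theta(x,x+e_2)=\varphi x_1,\qquad\theta(x,x+e_j)=0\quad(j\ne2). \tag{1.2}$$

For $E\in\mathbb R$ and finite $\Omega\subset\mathbb Z^d$, let $H_\Omega$ be the restriction of $H$ to $\Omega$, and let $G_\Omega=(H_\Omega-E)^{-1}$, which exists a.s. For small $t$, $G_\Omega(x,y)$ converges in probability as $\Omega\uparrow\mathbb Z^d$ (Lemma 3.1). The limit $G(x,y)$ is the Green function at energy $E$.

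### 1.2 Lyapunov exponent and free energy

For the field (1.2), the *quenched Lyapunov exponent* is

$$\gamma(\varphi;t,E)=-\lim_{n\to\infty}\frac1{2n}\,\mathbb E\log|G(0,ne_1+ne_2)|. \tag{1.3}$$

Its inverse is the *localization length*.

Put $w_x=1/V_x$. For $x\in\mathbb Z_+^2$, the *directed path sum* is

$$Z_\theta(x)=\sum_{\omega:\,0\to x}e^{i\theta(\omega)}\prod_{z\in\omega}w_z .$$

Here $\omega$ runs over the up-right paths, and $\theta(\omega)$ is the sum of $\theta$ over the steps of $\omega$. For the field (1.2) we write $Z_\varphi$, and we define the *free energy*

$$F(\varphi)=\lim_{n\to\infty}\frac1{2n}\,\mathbb E\log|Z_\varphi(n,n)|. \tag{1.4}$$

*Note:* The moduli $|G|$ and $|Z_\theta|$ depend on $\theta$ only through the plaquette fluxes. Complex conjugation reverses all fluxes. For a uniform field the laws of these moduli are therefore invariant under translations and under the symmetries of the square. Moreover, $e^{i\theta(\omega)}$ equals $\prod_{z\in\omega}e^{i\varphi z_1}$ up to a factor that depends only on the endpoint. Since $w_z$ is symmetric, $F$ is even and $\pi$-periodic.

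### 1.3 Literature

#### 1.3.1 Predictions

Nguyen, Spivak and Shklovskii [12] introduced the directed path sum to describe tunnelling in an insulator. They observed that a field weakens destructive interference between paths of random sign, and so increases the logarithmic average of the amplitude. The average of $|Z_\theta|^2$ over the signs does not depend on the field, so the effect is a quenched one.

Whether the localization length itself changes has been debated.

- The independent path approximation of Sivan, Entin-Wohlman and Imry [15] gives no change (see the account in [10]).
- Medina, Kardar, Shapir and Wang [11], and Medina and Kardar [9], found an increase of order $|\varphi|^{1/2}$ from replica arguments and simulations.
- Pichard, Sanquer, Slevin and Debray [13] predicted a doubling from random matrix theory.
- Ioffe and Spivak [7], and Gangopadhyay, Galitski and Müller [5], used directed polymer scaling to predict a change of order $|\varphi|^{4/5}$.

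#### 1.3.2 Rigorous results

Exponential decay of $G$ at large disorder is known from Aizenman and Molchanov [1]. The finite-volume criteria of Aizenman, Schenker, Friedrich and Hundertmark [2] allow for a magnetic field, but do not compare different fields. Below the spectrum, the diamagnetic inequality (see Simon [14]) shows that a field can only decrease $|G|$. We know of no earlier proof, for either model above, that a field decreases the decay rate.

Several of our tools are borrowed.

- Section 3 uses the two-site bound of [1], the double resolvent expansion of [2] and the self-avoiding walk expansion (see [3]).
- Concave order comparisons for positive partition functions appear in Junk [8].
- Martingale concentration for polymers is used by Comets, Shiga and Yoshida [4].
- Gärtner, den Hollander and Maillard [6] separate two quenched growth rates by summing strict Jensen gains over time intervals. We sum such gains over layers.

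### 1.4 Main results

Condition (1.1) is assumed throughout. The first two theorems concern the directed model.

**Theorem 1.1.** *For every $\theta$ and every $x\in\mathbb Z_+^2$,*
$$\mathbb E\log|Z_\theta(x)|\ \ge\ \mathbb E\log|Z_0(x)|.$$

**Theorem 1.2.** *(i) The limit in (1.4) exists and is finite.*

*(ii) There are $c,\varepsilon>0$, depending only on $\rho$, such that for all $\varphi\in\mathbb R$,*
$$F(\varphi)\ \ge\ F(0)+c\,|\sin\varphi|^{2-\varepsilon}.$$

The other two concern the Anderson model, in any dimension $d\ge2$.

**Theorem 1.3.** *For small $t$ and $|E|\le1$, the limit in (1.3) exists and lies in $(0,\infty)$. For every $\varphi$,*
$$\gamma(\varphi;t,E)=\log(1/t)-F(\varphi)+o(1)\qquad\text{as }(t,E)\to(0,0).$$

**Theorem 1.4.** *For every $\varphi\notin\pi\mathbb Z$ there is a $\delta>0$ such that, for $0<t\le\delta$ and $|E|\le\delta$,*
$$0<\gamma(\varphi;t,E)\le\gamma(0;t,E)-\tfrac c2\,|\sin\varphi|^{2-\varepsilon}.$$

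Section 2 contains the proofs of Theorems 1.1–1.2, and Section 3 those of Theorems 1.3–1.4.

### 1.5 Discussion and open problems

**1.** Theorem 1.4 is the main result: the localization length does increase. Theorem 1.3 serves to transfer Theorem 1.2 to the operator $H$.

**2.** By Theorem 1.2, $F(\varphi)=F(0)$ exactly when $\varphi\in\pi\mathbb Z$, and $F$ is not twice differentiable at $0$. Our $\varepsilon$ is small, and we do not reach the predicted exponent $4/5$.

**3.** The convexity in (1.1) gives the concavity in Lemma 2.1(a), which fails for the uniform law. Neither that law nor the two-point law of [12] is covered.

**4.** We leave the following questions open.

- Does $F(\varphi)\ge F(0)$ hold for all symmetric densities?
- Can $\delta$ in Theorem 1.4 be chosen independently of $\varphi$?
- What happens in other directions, in particular along the body diagonal of $\mathbb Z^3$?

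## 2 Proof of Theorems 1.1–1.2

In this section $c,C\in(0,\infty)$ depend only on $\rho$ and may change from line to line. We write $|x|$ for the $\ell^1$-norm and $\le$ for the coordinatewise order. *Layer $k$* is the set $\{z\in\mathbb Z^2:z_1+z_2=k\}$, and $L_k$ is its intersection with $\mathbb Z^2_+$. The *parents* of $u$ are $u-e_1$ and $u-e_2$. We put $Z=0$ outside $\mathbb Z_+^2$, and

$$a_v=Z_\theta(v)/w_v,\qquad b_v=|Z_\theta(v)|.$$

Thus $a_v$ depends only on the layers before that of $v$.

### 2.1 Single-site estimates

By (1.1), $\rho$ is non-increasing on $[0,\infty)$, and both $V$ and $w=1/V$ have bounded densities. Hence there is a $\kappa\ge1$ such that, for all $z\in\mathbb C$,

$$\mathbb E|V-z|^{-1/2},\quad\mathbb E|w-z|^{-1/2},\quad\mathbb E|V|^{1/2},\quad\mathbb E|w|^{1/2}\ \le\ \kappa. \tag{2.1}$$

By Jensen's inequality,

$$\mathbb E\log|a+bw|\ge\log|b|-C\qquad(a,b\in\mathbb C). \tag{2.2}$$

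Applied layer by layer, these bounds show that the logarithms below are integrable.

The convex function $\rho(\sqrt s)$ vanishes at infinity, so it is a mixture of the functions $(r-s)_+$. We may therefore write

$$V=RP, \tag{2.3}$$

with $R>0$ independent of $P$, and with $P$ having density $\frac34(1-y^2)$ on $[-1,1]$.

**Lemma 2.1.** *(a) There is a $c_0\in(0,\frac12]$ such that, for all real $(a,b)\ne(0,0)$, the function*
$$s\mapsto\mathbb E\log|a+\sqrt s\,bw|-c_0\log(a^2+sb^2)$$
*is concave on $(0,\infty)$.*

*(b) For all $a,b\in\mathbb C$, $\ \mathbb E\log|a+bw|\ge\log|a|$.*

*Proof.* Let $\mathcal U_P(s)=\mathbb E\log|\sqrt s-P|$. Direct integration gives

$$\mathcal U_P'(s)=\frac34+\frac{3(1-s)}{8\sqrt s}\log\Big|\frac{1+\sqrt s}{1-\sqrt s}\Big|,$$

which is continuous at $s=1$. For $s<1$ it equals $\frac32-\frac32\sum_{j\ge1}s^j/(4j^2-1)$, so $\mathcal U_P''\le-\frac12$. For $s>1$ we have $\mathcal U_P(s)=\frac12\mathbb E\log(s-P^2)$, so $\mathcal U_P''\le-1/(2s^2)$. Thus $\mathcal U_P(s)-\frac12\log(1+s)$ is concave.

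By (2.3),

$$\mathcal U(s):=\mathbb E\log|1+\sqrt s\,w|=\mathbb E\,\mathcal U_P(s/R^2)-\mathcal U_P(0).$$

Since $R^2+s\le(1\vee R^2)(1+s)$, the function $\mathcal U(s)-c_0\log(1+s)$ is concave for $c_0=\frac12\mathbb E(1\vee R^2)^{-2}$. Scaling gives (a) when $a\neq0$. When $a=0$, (a) holds because $c_0\le\frac12$.

The function $\mathcal U$ is concave, vanishes at $0$ and tends to infinity, so $\mathcal U\ge0$. For $\zeta\in\mathbb C$, the symmetry of $w$ gives

$$\mathbb E\log|1+\zeta w|=\tfrac12\mathbb E\log|1-\zeta^2w^2|\ge\tfrac12\mathbb E\log\big|1-|\zeta|^2w^2\big|=\mathcal U(|\zeta|^2).$$

This proves (b). ∎

### 2.2 Proof of Theorem 1.1

*Proof.* We switch the field on one layer at a time.

**1.** Let $B^0$ be either the indicator of $x$ or the constant $1$, and define

$$B^{m+1}_v=w_{v+e_1}B^m_{v+e_1}+w_{v+e_2}B^m_{v+e_2}.$$

Then $B_v^m$ is real and depends only on the $m$ layers after that of $v$. Put

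$$f(k,m)=\mathbb E\log\Big|\sum_{v\in L_k}|a_v|\,w_vB^m_v\Big|,\qquad\Delta(k,m)=f(k+1,m)-f(k,m+1).$$

For the indicator we use $f(k,m)$ only when $k+m=|x|$. In that case $f(0,|x|)=\mathbb E\log|Z_0(x)|$ and $f(|x|,0)=\mathbb E\log|Z_\theta(x)|$. It therefore suffices to show that $\Delta\ge0$.

**2.** Let $u\in L_{k+1}$ have both parents $v=u-e_2$ and $v'=u-e_1$ in $L_k$. Put $\tau_u=\operatorname{sign}(w_vw_{v'})$, and let $\psi_u$ be the argument of $e^{i\theta(v',u)}a_{v'}/(e^{i\theta(v,u)}a_v)$. Then

$$|a_u|^2=b_v^2+b_{v'}^2+2\tau_ub_vb_{v'}\cos\psi_u .$$

Let $\hat a_u=\big||a_v|w_v+|a_{v'}|w_{v'}\big|$. Its square is given by the same formula with $\cos\psi_u$ replaced by $1$. At the two ends of $L_{k+1}$ put $\hat a_u=|a_u|$. Since the weights in layer $k+1$ are symmetric,

$$f(k,m+1)=\mathbb E\log\Big|\sum_{u\in L_{k+1}}\hat a_uw_uB^m_u\Big|.$$

The $\tau_u$ are products of consecutive signs along a line. Hence they are i.i.d. uniform signs, independent of all the $|w_z|$ and of the other layers.

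**3.** Replace $\hat a_u$ by $|a_u|$, one site at a time. At the step for $u$, the sum $\Sigma$ of the other terms is real and does not depend on $(\tau_u,w_u)$. It satisfies

$$|\Sigma|\le D_u:=\sum_{u'\in L_{k+1}\setminus\{u\}}(b_{u'-e_1}+b_{u'-e_2})\,|w_{u'}B^m_{u'}|.$$

Abbreviate $B=B_u^m$ and $N=\Sigma^2+(b_v^2+b_{v'}^2)B^2$. If $B=0$, the step changes nothing. Otherwise, average over $w_u$ and then over $\tau_u$. By Lemma 2.1(a), the expected logarithm increases by at least

$$\frac{c_0}2\log\frac{N^2-4b_v^2b_{v'}^2B^4\cos^2\psi_u}{N^2-4b_v^2b_{v'}^2B^4}\ \ge\ 2c_0\,\frac{b_v^2b_{v'}^2B^4}{N^2}\,\sin^2\psi_u,$$

where we used $\log(y/y')\ge(y-y')/y$. Summing over the steps, we obtain

$$\Delta(k,m)\ge2c_0\sum_u\mathbb E\bigg[\sin^2\psi_u\,\Big(\frac{b_vb_{v'}(B^m_u)^2}{D_u^2+(b_v^2+b_{v'}^2)(B_u^m)^2}\Big)^2\bigg]\ge0. \tag{2.4}$$
∎

For the rest of Section 2 the field is uniform and $B^0\equiv1$. The law of the field $B^m$ is then translation invariant.

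### 2.3 Proof of Theorem 1.2(i)

*Proof.* Let $\Phi(x)=\mathbb E\log|Z_\varphi(x)|$. By (2.1), $\Phi(x)\le C(1+|x|)$. The sum $Z_\varphi(x+y)$ is affine in $w_x$. The coefficient of $w_x$ is $a_x$ times the path sum from $x$ to $x+y$ with $w_x$ omitted. So (2.2) gives

$$\Phi(x+y)\ge\Phi(x)+\Phi(y)-C. \tag{2.5}$$

By Fekete's lemma, $F(\varphi)=\sup_n[\Phi(n,n)-C]/2n$ exists and is finite. ∎

We record a bound that is needed twice below.

**Lemma 2.2.** *For $n$ large, $s=n^{-1/2}$ and all $x\in L_n$,*
$$\mathbb E|Z_\varphi(x)|^s\le\exp\big[snF(\varphi)+C\log^2n\big].$$

*Proof.* Apply (2.5) to $x$ and its mirror image in the diagonal. This gives $2\Phi(x)\le\Phi(n,n)+C$, and hence $\Phi(x)\le nF(\varphi)+C$.

For $0\le k\le n$ write $Z_\varphi(x)=\sum_{v\in L_k}c_vw_v$, with the $c_v$ independent of layer $k$. Put $Y=\log|Z_\varphi(x)|-\log\max_v|c_v|$. By (2.1), the conditional mean of $e^{|Y|/2}$ given the other layers is at most $\kappa(n+2)$.

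Reveal the layers in order. The $k$-th martingale increment $d_k$ of $\log|Z_\varphi(x)|$ equals that of $Y$. By the Jensen and Cauchy–Schwarz inequalities, $e^{|d_k|/4}$ has conditional mean at most $\kappa(n+2)$. Hence $e^{c|d_k|/\log n}$ has conditional mean at most $2$, and for large $n$ the conditional mean of $e^{sd_k}$ is at most $\exp(Cs^2\log^2n)$. Multiply these bounds over $k$. ∎

Lemma 2.2 implies $\mathbb E\log\max_{x\in L_n}|Z_\varphi(x)|\le nF(\varphi)+o(n)$. Conversely, (2.2) gives $f(n,0)\ge\Phi(x)-C$ for each $x\in L_n$. Take $x$ closest to the diagonal and use (2.5). The same reasoning applies to $f(0,n)$ at zero field, and so

$$\sum_{k+m=n-1}\Delta(k,m)=f(n,0)-f(0,n)=n[F(\varphi)-F(0)]+o(n). \tag{2.6}$$

### 2.4 Proof of Theorem 1.2(ii)

By symmetry and periodicity we may assume $\varphi\in(0,\pi/2]$. Fix $K\ge0$ and put $J=K+3$. For $j,m\ge0$ define

$$\alpha_p=|a_p|\quad(p\in L_j),\qquad\beta_q=|B^m_q|\quad(q\text{ in layer }j+J).$$

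Put $q(p)=p+(J-1,1)$, and

$$\alpha^*_p=\max_{p'\le q(p)}\alpha_{p'},\qquad\beta_p^*=\max_{q'\ge p}\beta_{q'},\qquad S=\sum_p\alpha_p\beta_{q(p)},\qquad S^*=\sum_p\alpha_p^*\beta_p^*.$$

Summing over the up-right paths $\omega$ from $L_j$ to $L_{j+J}$, put

$$T=\sum_\omega\alpha_{\omega_0}\beta_{\omega_J}\prod_{z\in\omega}|w_z|,\qquad\Theta(j,m)=\mathbb E\log\frac{S^*}S+10\,\mathbb E\log^+\frac TS .$$

The quantity $\Theta$ controls the cost of forcing the path sum through a prescribed pattern of length $J$. The first lemma bounds this cost on average. The second shows what such a pattern gains.

**Lemma 2.3.** *If $N\ge J$ and $m<N$, then $\sum_{j<N}\Theta(j,m)\le CJN$.*

**Lemma 2.4.** *There is a $c_2\in(0,1)$ with the following property. For each $\mu\ge1$ there is a $\nu\in(0,1)$ such that, with $h_K(s)=\min\{\mu^Ks^2,\ c_2^Ks^{2-\nu}\}$,*
$$\Delta(j+K+1,m+1)\ge e^{-CJ}\,h_K(\sin\varphi)\,e^{-\Theta(j,m)}$$
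*for all $j,m,K\ge0$. The constant $C$ does not depend on $\mu$.*

*Proof of Theorem 1.2(ii).* Sum Lemma 2.4 over $j,m<N$. By Jensen's inequality and Lemma 2.3, the sum of the right-hand sides is at least $N^2e^{-CJ}h_K(\sin\varphi)$. Since all increments $\Delta$ are non-negative, (2.6) bounds the sum of the left-hand sides by $2N^2[F(\varphi)-F(0)]+o(N^2)$. Hence

$$F(\varphi)-F(0)\ge e^{-C_0(K+3)}h_K(\sin\varphi)\qquad\text{for all }K\ge0,$$

with $C_0$ independent of $\mu$. Choose

$$\mu=e^{C_0+1},\qquad\varepsilon=\frac{\nu}{C_0+1+\log(1/c_2)},\qquad K=\lfloor\varepsilon\log(1/\sin\varphi)\rfloor .$$

Then both terms of the minimum, multiplied by $e^{-C_0K}$, are at least $e^{-1}(\sin\varphi)^{2-\varepsilon}$. ∎

*Proof of Lemma 2.3.* We show that cancellations cost at most a constant per layer, and then telescope.

**1.** Let $(\beta'_u)_{u\in L_{k+1}}$ be positive, with integrable logarithms, and independent of the layers up to and including $k$. We claim that

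$$\mathbb E\log\sum_u\beta'_u(b_{u-e_1}+b_{u-e_2})\le\mathbb E\log\sum_u\beta_u'|a_u|+C. \tag{2.7}$$

Condition on $\beta'$ and on the layers before $k$. For each $v\in L_k$, condition also on $R_v$ and on the dyadic interval containing $|P_v|$ (recall (2.3)). Then $b_v=\bar b_vY_v$, where $\bar b_v$ is known and the $Y_v\in[1,2]$ are independent with uniformly bounded densities.

Since $|a_u|\ge|b_{u-e_1}-b_{u-e_2}|$, the conditional mean of $\log[|a_u|/(\bar b_{u-e_1}+\bar b_{u-e_2})]$ is at least $-C$. Jensen's inequality, with weights proportional to $\beta'_u(\bar b_{u-e_1}+\bar b_{u-e_2})$, now gives (2.7).

**2.** Let $g(j)=\mathbb E\log\sum_{p\in L_j}|a_p||B_p^m|$. Then

$$|g(j)|\le C(1+j+m). \tag{2.8}$$

The upper bound follows from (2.1). For the lower bound, keep the term $p=(j,0)$ and use (2.2).

Let $T_I$ be defined like $T$, but with paths of $I$ steps and with $|B^m_{\omega_I}|$ at the endpoint. Applying (2.7) for $k=j,\dots,j+I-1$, we get

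$$\mathbb E\log T_I\le\mathbb E\log\sum_{q\in L_{j+I}}b_q|B_q^m|+CI.$$

Apply (2.7) once more, with $\beta'_u=|B^m_{u-e_1}|$, and use the translation invariance of $B^m$. This yields

$$\mathbb E\log T_I\le g(j+I+1)+C(I+1). \tag{2.9}$$

**3.** By translation invariance, $\mathbb E\log S=g(j)$. For each $p$, keep in $T$ one path from $p$ to $q(p)$. Jensen's inequality then gives $\mathbb E\log^-(T/S)\le(J+1)\mathbb E\big|\log|w|\big|$. With (2.9) it follows that

$$\mathbb E\log^+(T/S)\le g(j+J+1)-g(j)+CJ.$$

Next, if $p'\le q(p)$ and $q'\ge p$, then $q'+(J-1,1)\ge p'$. A given pair $(p',q')$ arises from at most $J+1$ sites $p$. Therefore

$$S^*\le(J+1)\sum_{p'\in L_j}\ \sum_{y\in L_{j+2J},\,y\ge p'}\alpha_{p'}\,\beta_{y-(J-1,1)}.$$

The law of the double sum does not change if $\beta_{y-(J-1,1)}$ is replaced by $|B_y^m|$. By Jensen's inequality in the weights of layers $j,\dots,j+2J$, its mean logarithm is at most $\mathbb E\log T_{2J}+CJ$. Hence

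$$\mathbb E\log(S^*/S)\le g(j+2J+1)-g(j)+CJ.$$

Sum the two bounds over $j<N$. The differences telescope, leaving $O(J)$ terms, each of size at most $CN$ by (2.8). ∎

*Proof of Lemma 2.4.* Fix $p\in L_j$ and drop the index from $\alpha_p^*$ and $\beta_p^*$. Put $x_l=p+le_1$ and $y_l=x_l+e_2$, and consider the ladder

$$\mathcal L=\{x_0,\dots,x_{K+1}\}\cup\{y_0,\dots,y_{K+2}\}.$$

Its last site is $q=q(p)=y_{K+2}$. We estimate the term $u=y_{K+1}$ of (2.4) for $\Delta(j+K+1,m+1)$. The parents of $u$ are $x_{K+1}$ and $y_K$.

Let $\mathcal G$ be generated by the weights outside layers $j,\dots,j+J$, and put

$$M=S^*\exp\big(10\,\mathbb E[\log^+(T/S)\mid\mathcal G]\big).$$

Then $M\ge\alpha^*\beta^*$. By Markov's inequality, $\mathbb P(T\le M\mid\mathcal G)\ge\frac9{10}$. We proceed in four steps.

**1. Making the ladder dominant.** Consider the up-right paths, single sites included, that lie in layers $j,\dots,j+J$, avoid $\mathcal L$, and stay in $\{z\le q\}\cup\{z\ge p\}$. Let $\Gamma$ be the sum of $\prod_{z\in\omega}|w_z|$ over these paths. By (2.1), $\mathbb E\Gamma^{1/2}\le e^{CJ}$. So there is a $\Gamma_0=e^{C'J}\ge1$ with $\mathbb P(\Gamma\le\Gamma_0)\ge\frac9{10}$.

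Let $T'$ be the part of $T$ coming from paths that avoid $\mathcal L$. Let $\mathcal E$ be the event

$$\Gamma\le\Gamma_0,\qquad T'\le M,\qquad X:=\alpha_p|w_p|\ge\frac{3\Gamma_0M}{\beta^*},\qquad Y:=\beta_q|w_q|\ge2\Gamma_0\beta^*.$$

Given $\mathcal G$, the first two conditions involve no ladder weight. Since $\mathbb P(|w|\ge r)\ge c/r$ for $r\ge1$, we get

$$\mathbb P(\mathcal E\mid\mathcal G)\ge e^{-CJ}\alpha_p\beta_q/M. \tag{2.10}$$

On $\mathcal E$ we have

$$|B_u^{m+1}|\ge Y/2,\qquad b_z\le\Gamma_0\alpha^*\le X/3\quad\text{for all }z\le q,\ z\not\ge p\text{ in layers }\ge j. \tag{2.11}$$

**2. The recursion along the ladder.** With $y_{-1}=p-e_1+e_2$, define

$$\zeta_l=e^{-i\varphi(p_1+l)}\frac{Z(y_{l-1})}{Z(x_l)},\qquad z_l=e^{i\varphi(p_1+l+1)}\frac{Z(x_{l+1}-e_2)}{Z(x_l)},\qquad\xi_l=e^{-i\varphi(p_1+l)}\frac{a_{y_{l-1}}}{a_{x_l}}.$$

From (1.2),

$$a_{x_{l+1}}=Z(x_l)(1+z_l),\qquad\xi_{l+1}=e^{-i\varphi}\,\frac{1+\zeta_l}{1+z_l}\quad(l\ge0),\qquad\zeta_l=\xi_l\,\frac{w_{y_{l-1}}}{w_{x_l}}\quad(l\ge1).$$

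Put $r_l=|\xi_l|$ and $s_l=|\sin\arg\xi_l|$. Note that $|\sin\psi_u|=s_{K+1}$.

On $\mathcal E$ we have $|\zeta_0|,|z_0|\le\frac13$. So $r_1\in[\frac12,2]$, and $\arg(1+\zeta_0)$ and $\arg(1+z_0)$ are at most $\pi/8$ in modulus. Changing the sign of $w_{y_{-1}}$ reverses the sign of the first argument, and changing the sign of $w_{x_1-e_2}$ reverses that of the second. Neither change affects $\mathcal E$. Hence, given $\mathcal G$ and $\mathcal E$, with probability at least $\frac14$ we have $\arg\xi_1\in[-\varphi-\frac\pi4,-\varphi]$, and then

$$s_1\ge\sin\varphi/\sqrt2. \tag{2.12}$$

Choose $v_0>0$ with $\rho(v_0)>0$, and put $\lambda=2\vee(5/v_0)$. For $1\le l\le K+1$ define

$$A_l=\{\lambda\le|w_{x_l}|\le2\lambda,\ \ 1\le|\zeta_l|\le2\},\qquad\mathcal A_l=\mathcal E\cap A_1\cap\dots\cap A_l,$$

and let $\mathcal A_0=\mathcal E$. By induction and (2.11), on $\mathcal A_{l-1}\cap\{|w_{x_l}|\ge\lambda\}$ we have

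$$X=b_{x_0}\le\dots\le b_{x_l},\qquad|z_l|\le\tfrac13,\qquad r_l\le5. \tag{2.13}$$

**3. Amplifying the phase.** Let $\mathcal F_l$ be generated by the weights off the ladder, by $w_p$ and $w_q$, and by $w_{x_{l'}},w_{y_{l'-1}}$ for $1\le l'<l$. Then $\xi_l$ is $\mathcal F_l$-measurable. We show that, on $\mathcal A_{l-1}$, for $1\le l\le K$ and $n\ge0$,

$$\mathbb E\big[1_{A_l}\,r_{l+1}h_n(s_{l+1})\mid\mathcal F_l\big]\ge r_l\,h_{n+1}(s_l). \tag{2.14}$$

Write $s=s_l$, which we may assume positive. Let $\psi\in[-\frac\pi2,\frac\pi2]$ equal $\arg\xi_l$ modulo $\pi$. The event $\lambda\le|w_{x_l}|\le2\lambda$ has probability at least $c$. Fix such a value of $w_{x_l}$, which also fixes $z_l$. Then

$$\zeta_l=-(1+\sigma)e^{i\psi},$$

where $\sigma$ is a real affine function of $w_{y_{l-1}}$. The density of $w$ at a point $y$ with $|y|\ge1/v_0$ is at least $\rho(v_0)/y^2$. Since $r_l\le5$, the density of $\sigma$ on $[0,1]$ is therefore at least $cr_l$.

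Let $\eta\in\{1,\frac12,\frac14,\dots\}$ with $\eta\ge s$. For $\sigma\in(\eta/2,\eta]$,

$$|1+\zeta_l|^2=\sigma^2+2(1+\sigma)(1-\cos\psi)\in[\eta^2/4,\,5\eta^2].$$

Thus $r_{l+1}\ge3\eta/8$. Moreover, $\chi=\arg(1+\zeta_l)$ is monotone in $\sigma$, ranges over an interval of length less than $\pi$, and satisfies

$$|d\chi/d\sigma|=s/|1+\zeta_l|^2\ge s/(5\eta^2).$$

Now $\arg\xi_{l+1}$ equals $\chi$ plus a constant. So the set of these $\sigma$ with $s_{l+1}\le s/(64\eta)$ has measure at most $5\pi\eta/64<\eta/4$.

The function $h_n$ is increasing. It satisfies $h_n(y/64)\ge64^{-2}h_n(y)$ and $\eta^2h_n(s/\eta)\ge\eta^\nu h_n(s)$. Summing over $\eta$, we find that the left-hand side of (2.14) is at least

$$c_1r_l\,h_n(s)\sum_{s\le\eta\le1}\eta^\nu,$$

where $c_1\in(0,1]$ depends only on $\rho$. Choose $c_2=c_1/2$ and $\nu=c_1/(2\mu)$. There are two cases.

- If $s\le2^{-1/\nu}$, the sum is at least $1/(2\nu)$. We obtain $\mu r_lh_n(s)\ge r_lh_{n+1}(s)$.
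- If $s>2^{-1/\nu}$, then $h_n(s)\ge\frac12c_2^ns^{2-\nu}$. The term $\eta=1$ alone gives $r_lc_2^{n+1}s^{2-\nu}\ge r_lh_{n+1}(s)$.

This proves (2.14).

The same density bound gives $\mathbb P(A_{K+1}\mid\mathcal F_{K+1})\ge cr_{K+1}$ on $\mathcal A_K$. Since $h_0(s)=s^2$, we can iterate (2.14) and use (2.10) and (2.12) to obtain

$$\mathbb E\big[1_{\mathcal A_{K+1}}\sin^2\psi_u\big]\ge e^{-CJ}h_K(\sin\varphi)\,\mathbb E\big[\alpha_p\beta_q/M\big]. \tag{2.15}$$

**4. The competing paths.** Work on $\mathcal A_{K+1}$ and put $b=b_{x_{K+1}}$. By (2.13), we have $b\ge X$ and $b\le b_{y_K}\le2b$. Also $b_z\le2b$ for each of the at most $2J$ ladder sites $z\ne u,q$.

In $D_u$, expand $B^{m+1}$ by one step, and expand each $b_v$ according to the last ladder site visited. There are three kinds of terms.

- Paths that avoid $\mathcal L$ contribute at most $T'\le M\le bY$.
- Paths that meet $\mathcal L$ and do not end at $q$ contribute at most $4Jb\,\Gamma_0\beta^*$.
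- Paths that end at $q$ avoid $u$, and so pass through $q-e_2$. By (2.11), they contribute at most $2b\,\Gamma_0Y$.

Thus $D_u\le e^{CJ}b|B_u^{m+1}|$, and the squared ratio in (2.4) is at least $e^{-CJ}$. Distinct sites $p$ give distinct sites $u$. Summing (2.15) over $p$, we therefore get

$$\Delta(j+K+1,m+1)\ge e^{-CJ}h_K(\sin\varphi)\,\mathbb E[S/M].$$

Finally, $\mathbb E[S/M]\ge e^{-\Theta(j,m)}$ by Jensen's inequality. ∎

## 3 Proof of Theorems 1.3–1.4

Constants may now depend on $d$ as well. We assume $t\le(4d\kappa)^{-2}$ and $|E|\le1$, and we identify $\mathbb Z^2$ with the $(1,2)$-plane. For $x\in\mathbb Z^2$, let $Z^\Omega(x)$ be the sum of $e^{i\theta(\omega)}\prod_{z\in\omega}w_z$ over the paths of length $|x|$ from $0$ to $x$ that stay in $\Omega$.

### 3.1 Green function estimates

Parts (a)–(c) of the next lemma are standard [1–3]. We include their short proofs.

**Lemma 3.1.** *The following statements hold uniformly in finite $\Omega$.*

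*(a) $\mathbb E\big[|G_\Omega(x,y)|^{1/2}\mid V_z,\ z\ne x,y\big]\le4\kappa$.*

*(b) $\mathbb E|G_\Omega(x,y)|^{1/2}\le2\kappa\,(2d\kappa t^{1/2})^{|x-y|}$.*

*(c) $G_\Omega(x,y)$ converges in probability as $\Omega\uparrow\mathbb Z^d$.*

*(d) For $x\in\mathbb Z^2$, $\ (-t)^{-|x|}G_\Omega(0,x)-Z^\Omega(x)\to0$ in probability as $(t,E)\to(0,0)$.*

*(e) For $x\in\mathbb Z^2_+\setminus\{0\}$ and $\Omega\supset\{|z|\le|x|+1\}$, $\ \mathbb E\log^2|t^{-|x|}G_\Omega(0,x)|\le C(x)$.*

*Proof.* The Schur complement formula gives

$$G_\Omega(x,x)=\frac1{V_x-E-\Sigma_x},\qquad\Sigma_x=\sum_{y,y'\sim x}H(x,y)\,G_{\Omega\setminus\{x\}}(y,y')\,H(y',x). \tag{3.1}$$

Here $\Sigma_x$ is real and independent of $V_x$.

(a) For $x=y$, use (3.1) and (2.1). For $x\ne y$, the Schur complement on $\{x,y\}$ gives

$$|G_\Omega(x,y)|=\frac h{|XY-h^2|},\qquad X=V_x-a,\quad Y=V_y-a',$$

where $a,a'\in\mathbb R$ and $h\ge0$ are independent of $(V_x,V_y)$. This is at most $|X-h^2/Y|^{-1}$ if $|Y|\ge h$, at most $|Y-h^2/X|^{-1}$ if $|X|\ge h$, and at most $(h-|X|)^{-1}$ otherwise. Now apply (2.1).

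(b) For $x\ne y$ we have $G_\Omega(x,y)=-G_\Omega(x,x)\sum_{x'\sim x}H(x,x')G_{\Omega\setminus\{x\}}(x',y)$. Iterating, we obtain a sum over self-avoiding paths in $\Omega$:

$$G_\Omega(x,y)=\sum_{\omega:\,x\to y}(-t)^{|\omega|}e^{i\theta(\omega)}\prod_{l=0}^{|\omega|}G_{\Omega\setminus\{\omega_0,\dots,\omega_{l-1}\}}(\omega_l,\omega_l). \tag{3.2}$$

Integrate $V_{\omega_0},V_{\omega_1},\dots$ in this order. The moment of order $\frac12$ of the term $\omega$ is then seen to be at most $t^{|\omega|/2}\kappa^{|\omega|+1}$. Sum over $\omega$.

(c) For $\Omega\subset\Omega'$ and $x,y\in\Omega$,

$$G_{\Omega'}(x,y)-G_\Omega(x,y)=-\sum_{u\in\Omega,\ u'\in\Omega'\setminus\Omega}G_\Omega(x,u)H(u,u')G_{\Omega'}(u',y).$$

By (b) and the Cauchy–Schwarz inequality, the moment of order $\frac14$ of the right-hand side tends to zero as $\Omega\uparrow\mathbb Z^d$.

(d) After division by $t^{|x|}$, the paths with $|\omega|>|x|$ in (3.2) contribute $O(t^{1/2})$ to the moment of order $\frac12$. For the finitely many remaining paths, use (3.1) together with $\mathbb E|\Sigma_z|^{1/2}\le Ct$, which follows from (a).

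(e) The positive part of the logarithm is controlled by (b). For the negative part, fix an up-right path $\omega$ from $0$ to $x$, and let $\mathcal N$ be its outer vertex boundary. The restriction of $G_\Omega$ to $\omega\cup\mathcal N$ is the inverse of

$$\mathcal M=H_{\omega\cup\mathcal N}-E-\Sigma.$$

Here $\Sigma$ is supported on $\mathcal N\times\mathcal N$ and is independent of the potentials on $\omega\cup\mathcal N$. By (a), the entries of $\mathcal M$ have bounded moments of order $\frac12$. So $\log^+|\det\mathcal M|$ is bounded in $L^2$.

We have $|G_\Omega(0,x)|=|\mathcal P|/|\det\mathcal M|$, where $\mathcal P$ is the minor without row $x$ and column $0$. This minor is affine in each $V_z$, $z\in\mathcal N$. Up to sign, the coefficient of $\prod_{z\in\mathcal N}V_z$ is the corresponding minor of the tridiagonal matrix $H_\omega-E$, which has modulus $t^{|x|}$. Successive integration with (2.1) gives $\mathbb E|t^{-|x|}\mathcal P|^{-1/2}\le\kappa^{|\mathcal N|}$, and (e) follows. ∎

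### 3.2 Proof of Theorem 1.3

*Proof.* For $x\in\mathbb Z_+^2\setminus\{0\}$ put $\Psi(x)=\mathbb E\log|G(0,x)|$. By Lemma 3.1(c–e), $\Psi(x)$ is the limit of its finite-volume versions, and

$$\Psi(x)-|x|\log t\to\Phi(x)\qquad\text{as }(t,E)\to(0,0). \tag{3.3}$$

**1. Existence.** Let $U(z)=\mathbb E\log|V-z|$. By (2.1), $|U(z)-\log(1+|z|)|\le C$ on $\mathbb C$. The Schur complement at $x$ gives

$$G_\Omega(0,x)=\frac A{V_x-\zeta},\qquad G_\Omega(x,x+y)=\frac{A'}{V_x-\zeta},\qquad G_\Omega(0,x+y)=a+\frac{AA'}{V_x-\zeta},$$

with $A,A',a,\zeta$ independent of $V_x$. Since $|z|\le(1+|\zeta|)(1+|\zeta-z|)$, we have $U(\zeta-z)\ge\log|z|-U(\zeta)-C$. Averaging over $V_x$ alone, we find for $a\neq0$ that

$$\mathbb E_{V_x}\log|G_\Omega(0,x+y)|=\log|a|+U(\zeta-AA'/a)-U(\zeta)\ge\log|AA'|-2U(\zeta)-C.$$

The last bound also holds for $a=0$, because $U\ge-C$. Its first two terms are the average of $\log|G_\Omega(0,x)G_\Omega(x,x+y)|$. Hence

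$$\Psi(x+y)\ge\Psi(x)+\Psi(y)-C,$$

with $C$ independent of $t$ and $E$. By Fekete's lemma, $-\gamma=\sup_n[\Psi(n,n)-C]/2n$ exists. Lemma 3.1(b) shows that $\gamma>0$.

**2. Lower bound.** By (3.3), for every $n$,

$$\liminf_{(t,E)\to(0,0)}(-\gamma-\log t)\ge\frac{\Phi(n,n)-C}{2n}.$$

The right-hand side tends to $F(\varphi)$ as $n\to\infty$.

**3. Upper bound.** Write $x=(x^\parallel,x^\perp)\in\mathbb Z^2\times\mathbb Z^{d-2}$. Fix a large $L$, put $s=L^{-1/2}$, and define

$$m(r)=\sup\big\{\mathbb E|G_\Omega(x,y)|^s:\ \Omega\text{ finite},\ x,y\in\Omega,\ |x^\parallel-y^\parallel|\ge r\big\}.$$

Let $r\ge L+2$. By translation invariance we may take $x=0$. Put

$$\Lambda=\{z\in\Omega:\ |z^\parallel|\le L,\ |z^\perp|\le L+1\},$$

and let $\Lambda^+$ consist of $\Lambda$ and its neighbours in $\Omega$. Then $y\notin\Lambda^+$, and two applications of the resolvent identity give

$$G_\Omega(0,y)=\sum G_\Lambda(0,u)\,H(u,u')\,G_\Omega(u',v)\,H(v,v')\,G_{\Omega\setminus\Lambda^+}(v',y).$$

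The sum runs over the edges $(u,u')$ of $\Omega$ leaving $\Lambda$ and the edges $(v,v')$ of $\Omega$ leaving $\Lambda^+$. It has at most $CL^{2d}$ terms.

Both $u'$ and $v$ lie in $\Lambda^+\setminus\Lambda$. The two outer Green functions are therefore independent of each other and of $(V_{u'},V_v)$. Also $|v'^\parallel|\le L+2$. By Lemma 3.1(a),

$$m(r)\le\vartheta\,m(r-L-2),\qquad\vartheta=CL^{2d}\,t^{2s}\max_{\Lambda,u}\mathbb E|G_\Lambda(0,u)|^s.$$

The maximum is over finitely many pairs $(\Lambda,u)$. Iterating this bound, and using Fatou's lemma and Jensen's inequality, we obtain

$$-\gamma\le\frac{\log\vartheta}{s(L+2)}. \tag{3.4}$$

In each pair, either $|u|>L$, or $u\in\mathbb Z^2$ and $|u|=L$. Let $(t,E)\to(0,0)$. In the first case, $t^{-sL}\mathbb E|G_\Lambda(0,u)|^s\to0$ by Lemma 3.1(b). In the second case it converges to $\mathbb E|Z^\Lambda(u)|^s$ by Lemma 3.1(b,d), and by symmetry we may take $u\in L_L$.

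Apply Lemma 2.1(b) successively to the weights outside $\Lambda$. This gives

$$\mathbb E\big[\log|Z_\varphi(u)|\ \big|\ w_z,\ z\in\Lambda\big]\ge\log|Z^\Lambda(u)|.$$

By Jensen's inequality, $\mathbb E|Z^\Lambda(u)|^s\le\mathbb E|Z_\varphi(u)|^s$. Lemma 2.2 and (3.4) now yield

$$\limsup_{(t,E)\to(0,0)}(-\gamma-\log t)\le\frac{sLF(\varphi)+C\log^2L}{s(L+2)}.$$

Since $sL=\sqrt L$, the right-hand side tends to $F(\varphi)$ as $L\to\infty$. ∎

### 3.3 Proof of Theorem 1.4

*Proof.* By Theorem 1.3, $\gamma(0;t,E)-\gamma(\varphi;t,E)\to F(\varphi)-F(0)$ as $(t,E)\to(0,0)$. By Theorem 1.2(ii), this limit is at least $c|\sin\varphi|^{2-\varepsilon}$, which is positive for $\varphi\notin\pi\mathbb Z$. ∎

## References

1. M. Aizenman, S. Molchanov, Localization at large disorder and at extreme energies: an elementary derivation, *Comm. Math. Phys.* 157 (1993) 245–278.
2. M. Aizenman, J. H. Schenker, R. M. Friedrich, D. Hundertmark, Finite-volume fractional-moment criteria for Anderson localization, *Comm. Math. Phys.* 224 (2001) 219–253.
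3. M. Aizenman, S. Warzel, *Random Operators*, Graduate Studies in Mathematics 168, AMS, 2015.
4. F. Comets, T. Shiga, N. Yoshida, Directed polymers in a random environment: path localization and strong disorder, *Bernoulli* 9 (2003) 705–723.
5. A. Gangopadhyay, V. Galitski, M. Müller, Magnetoresistance of an Anderson insulator of bosons, *Phys. Rev. Lett.* 111 (2013) 026801.
6. J. Gärtner, F. den Hollander, G. Maillard, Quenched Lyapunov exponent for the parabolic Anderson model in a dynamic random environment, in *Probability in Complex Physical Systems*, Springer, 2012, 159–193.
7. L. Ioffe, B. Spivak, Giant magnetoresistance in the variable-range hopping regime, *JETP* 117 (2013) 551.
8. S. Junk, Comparison of partition functions in a space-time random environment, arXiv:1811.03684.
9. E. Medina, M. Kardar, Quantum interference effects for strongly localized electrons, *Phys. Rev. B* 46 (1992) 9984.
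10. E. Medina, M. Kardar, R. Rangel, Magneto-conductance anisotropy and interference effects in variable range hopping, arXiv:cond-mat/9507066.
11. E. Medina, M. Kardar, Y. Shapir, X. R. Wang, Magnetic-field effects on strongly localized electrons, *Phys. Rev. Lett.* 64 (1990) 1816–1819.
12. V. L. Nguyen, B. Z. Spivak, B. I. Shklovskii, Tunnel hopping in disordered systems, *Sov. Phys. JETP* 62 (1985) 1021.
13. J.-L. Pichard, M. Sanquer, K. Slevin, P. Debray, Broken symmetries and localization lengths in Anderson insulators: theory and experiment, *Phys. Rev. Lett.* 65 (1990) 1812.
14. B. Simon, Kato's inequality and the comparison of semigroups, *J. Funct. Anal.* 32 (1979) 97–101.
15. U. Sivan, O. Entin-Wohlman, Y. Imry, Orbital magnetoconductance in the variable-range-hopping regime, *Phys. Rev. Lett.* 60 (1988) 1566.
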